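# Long-Only Basket Quotes: Sharp Limits of Static Hedging and Price Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which claims can be hedged or priced with $n$ long-only basket calls when the baskets and strikes may be chosen freely. For every Lipschitz payoff, $n$ quotes are essentially equivalent to knowing the whole long-only pricing surface with precision $n^{-\gamma}$. Here $\gamma=1/2$ for noisy quotes, $\gamma=2$ for sequentially chosen exact quotes and for static hedges with unbounded positions, and $\gamma=5/2$ for exact quotes chosen by a randomized sequential rule. A polynomial rate is attainable on compact sets if and only if the payoff is the real part of a Hölder function holomorphic in a wedge. A piecewise linear payoff is either a finite portfolio of long-only calls or has error of order $1/\log n$. For the exchange option on the unit ball, the optimal error is asymptotic to
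$$\frac{\beta\log(1+\sqrt2)}{\sqrt2\,\gamma\log n},$$
where $\beta=0.2801\ldots$ is Bernstein's constant.

## 1. Introduction

An ill-posed inverse problem need not be hard when its data are exact. The first $n$ moments determine a law on an interval to within order $1/n$ in the Wasserstein distance $W_1$, although moments known with precision $\epsilon$ leave an error of order $1/\log(1/\epsilon)$. Instability alone therefore does not limit an observer who chooses the measurements and reads them without error. We determine what such an observer can learn from multi-asset option prices.

A basket call pays $(u\cdot x-k)_+$, and it is long-only if all weights $u_j$ are nonnegative. Single-name and index options are of this kind. Lim and Zhang [14] showed that long-only quotes identify the joint law, but that the exchange option $(x_1-x_2)_+$ has only a logarithmic minimax rate when the quote locations are i.i.d. with a density bounded above and below. Two questions remain. Can a better choice of quotes remove this barrier? Which payoffs are subject to it? We answer both.

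The first main result, Theorem 3.1, converts a number of quotes into a precision. Let $\varpi_g(\epsilon)$ be the largest difference in the price of $g$ between two laws whose long-only quotes all agree within $\epsilon$. Then
$$\text{optimal error with $n$ quotes}\ \approx\ \tfrac12\varpi_g(n^{-\gamma}),\qquad \gamma\in\{\tfrac12,\,2,\,\tfrac52\},$$
up to an arbitrarily small change in $\gamma$ and a polynomially small additive term. This holds uniformly over Lipschitz payoffs. The quotes may depend on the payoff, on earlier answers and on a random seed, and hedging positions may be arbitrarily large. Exactness and design thus change only the power of $n$.

The second main result describes the error in terms of the payoff. Theorem 4.1 shows that $n$ quotes resolve the frequencies within distance of order $\log n$ of the long-only cone and its negative. Theorem 4.2 characterizes the payoffs with a polynomial rate by a holomorphic extension property. Calls on geometric averages have this property. By Theorem 4.4, a piecewise linear payoff has it only if it is already a finite portfolio of long-only calls.

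The third main result, Theorem 5.1, gives exact asymptotics for the exchange option. Replacing noisy random quotes by the best exact quotes improves the limiting risk by a factor of four, or five if randomization is allowed. A static hedge with uniform error $a$ on the unit ball requires $\exp((0.0873\ldots+o(1))/a)$ calls.

### 1.1 Related Literature

**Basket quotes and static replication.** The closest work is [14], from which we take the model and the modulus $\varpi_g$. Its Theorem 7.13 hides an exponentially small price perturbation behind a correction of polynomial size. We follow that plan, but the correction in [14] relies on the separation of i.i.d. locations. Designed locations can cluster at arbitrarily many scales, and Lemma 3.2 needs no separation. Spanning by basket calls is studied in [2] and arbitrage bounds in [5].

**Limited-angle tomography.** Identification from restricted directions is treated in [4, 12]. For exponential ill-posedness, invisible singularities and stability estimates, see [3, 6, 13, 16, 19]. Logarithmic moduli are familiar in this literature, which concerns perturbed data. Our lower bounds concern finitely many exact data. Section 4 uses the classical relation between conic spectra and holomorphic functions on wedges [11, Chapter 8].

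**Optimal recovery.** The link between moduli and noisy estimation is due to Donoho [8]. The use of Gaussian priors against sequential designs is standard [17]. The exponents $2$ and $5/2$ are those of deterministic and randomized quadrature of univariate convex functions [15]. We show that the freedom to choose among infinitely many baskets does not increase them.

**Ridge approximation.** A hedge is a ReLU network with one hidden layer and nonnegative inner weights. Fourier lower bounds for shallow networks with unrestricted weights appear in [10], where the width grows exponentially with the dimension. Here it grows exponentially with the inverse accuracy, already in dimension two.

**Organization.** Section 2 defines the experiments, and Section 3 reduces them to the modulus. Section 4 classifies payoffs, Section 5 treats the exchange option, and Section 6 lists open problems. Proofs are in the appendices.

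## 2. Observation Model and Pricing Modulus

### 2.1 Quotes, Hedges and Risks

Fix $d\ge2$ and a convex body $K$ in the interior of the ball $B_R\subset\mathbb R^d$. Let $E=S^{d-1}\cap\mathbb R^d_+$, $\mathcal Z_E=E\times[-R,R]$ and $\mathbf 1=(1,\dots,1)$. For $z=(u,k)$ and a finite signed measure $\eta$, put
$$\phi_z(x)=(u\cdot x-k)_+,\qquad C_\eta(z)=\int\phi_z\,d\eta .$$
The best static hedging error is
$$\mathfrak H_n(g)=\inf_{c,\,a_i\in\mathbb R,\ z_i\in\mathcal Z_E}\Big\|g-c-\sum_{i=1}^na_i\phi_{z_i}\Big\|_{C(K)}.$$

A sequential design selects each $z_i\in\mathcal Z_E$ as a measurable function of the earlier observations. A randomized design may also use an independent seed. We consider the minimax risk
$$\inf_{\text{design},\,\widehat p}\ \sup_{\mu\in\mathcal P(K)}\mathbb E_\mu\Big|\widehat p-\int g\,d\mu\Big|$$
from $n$ observations in three experiments. Table 1 lists them and assigns an exponent to each.

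*Table 1. Four errors and their exponents. The $\xi_i$ are independent standard normal variables and $\varsigma>0$ is fixed.*

| Error | Observations | Design | $\gamma$ |
|---|---|---|---|
| $\mathfrak R_n^{\rm noisy}$ | $C_\mu(z_i)+\varsigma\xi_i$ | randomized sequential | $1/2$ |
| $\mathfrak R_n^{\rm det}$ | $C_\mu(z_i)$ | deterministic sequential | $2$ |
| $\mathfrak R_n^{\rm ran}$ | $C_\mu(z_i)$ | randomized sequential | $5/2$ |
| $\mathfrak H_n$ | none (static hedge) | any $n$ calls | $2$ |

We write $\mathfrak E_n(g)$ for any one of these errors. The cost of a hedge estimates the price, so $\mathfrak R_n^{\rm det}\le\mathfrak H_n$.

### 2.2 The Modulus and Its Dual

Following [14], define
$$\varpi_g(\epsilon)=\sup\Big\{\int g\,d(\mu-\nu):\ \mu,\nu\in\mathcal P(K),\ \sup_{\mathcal Z_E}|C_\mu-C_\nu|\le\epsilon\Big\}.$$
A *portfolio* is a function $F=c+\int\phi_z\,m(dz)$, where $m$ is a finite signed measure on $\mathcal Z_E$. Its *size* is the total variation $\|m\|$. The minimax theorem, applied on the weakly compact convex set $\mathcal P(K)-\mathcal P(K)$, gives
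$$\varpi_g(\epsilon)=\inf_F\big\{2\|g-F\|_{C(K)}+\epsilon\|m\|\big\}.\tag{2.1}$$
Smooth functions of a long-only basket are portfolios, since for $|y|\le R$,
$$\Psi(y)=\Psi(-R)+\Psi'(-R)(y+R)_++\int_{-R}^R\Psi''(k)(y-k)_+\,dk.\tag{2.2}$$

## 3. The Precision Carried by Finitely Many Quotes

How much is an exact quote worth? Its digits are unlimited, but fine structure in the unknown law makes all but the first $O(\log n)$ of them uninformative.

**Theorem 3.1 (Quotes and precision).** *For every $\kappa>0$ there are $c>0$ and $n_0$ such that, for all $n\ge n_0$, all $1$-Lipschitz $g$ on $K$, and each error in Table 1,*
$$\tfrac12\varpi_g(n^{-\gamma-\kappa})-n^{-c}\ \le\ \mathfrak E_n(g)\ \le\ \tfrac12\varpi_g(n^{-\gamma+\kappa})+n^{-c}.$$
*In the noisy experiment, i.i.d. uniform locations attain the upper bound.*

Theorem 5.1 shows that no other value of $\gamma$ has this property. The lower bounds rest on the following interpolation result. Let $\mathcal R\zeta(u,k)$ be the integral of $\zeta$ over the hyperplane $\{u\cdot x=k\}$. For compactly supported $\zeta\in C^2$, the density $\Delta\zeta$ has zero mass and $C_{\Delta\zeta}=\mathcal R\zeta$.

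**Lemma 3.2 (Interpolation without separation).** *For each integer $r\ge d$ there are $N$ and $C$ with the following property. Let $\Phi\in C^\infty(S^{d-1}\times\mathbb R)$ satisfy $\Phi(-u,-k)=\Phi(u,k)$ and vanish for $|k|\ge1$. For any $k_1,\dots,k_n\in\mathbb R$ there is $\zeta$ supported in $B_1$ with*
$$\mathcal R\zeta(u,k_i)=\Phi(u,k_i)\quad\text{for all }u\text{ and }i,\qquad \|\zeta\|_{H^r}\le Cn^{r+d}\|\Phi\|_{C^N}.$$

*Proof sketch of Theorem 3.1.* For the upper bounds, we smooth a near-optimal portfolio in (2.1) and reduce it to a small power of $n$ many baskets. Each basket then poses a univariate quadrature problem.

For the lower bounds, take two laws whose quotes differ by at most $\epsilon$. We cancel this difference at the $n$ chosen quotes by an oscillating density. Concentrating that density near line segments keeps its mass near $\epsilon n^2$, and Lemma 3.2 removes the remaining error exactly. The oscillating densities lie in a space of dimension about $n$ that does not depend on the design. A Gaussian prior on this space defeats randomized designs at the additional cost $n^{1/2}$. Details are in Appendix A. ∎

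## 4. Which Claims Can Be Priced

What property of a payoff determines its rate? We first give an answer in terms of frequencies, and then derive two classification theorems.

### 4.1 A Frequency Window

For $N\ge0$, let
$$\Gamma_N=\{\xi:\min_j\xi_j\ge-N\}\cup\{\xi:\max_j\xi_j\le N\}.$$
Thus $\Gamma_0$ is the union of the long-only cone and its negative. For a compact set $K'$, let $\mathfrak D_N(g;K')$ be the infimum of $\|g-f\|_{C(K')}$ over real continuous $f$ on $\mathbb R^d$ with $\|f\|_\infty\le N$ and $\operatorname{supp}\widehat f\subseteq\Gamma_N$.

**Theorem 4.1 (Logarithmic window).** *Let $K'\subset\operatorname{int}K$ be compact. There are $c,C>0$ such that, for all large $n$ and all $1$-Lipschitz $g$ with $|g|\le1$,*
$$\mathfrak D_{C\log n}(g;K')-n^{-c}\ \le\ \mathfrak E_n(g)\ \le\ \mathfrak D_{c\log n}(g;K)+n^{-c}.$$
*In particular, $\mathfrak E_n(g)=O(1/\log n)$ for every Lipschitz payoff.*

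### 4.2 Polynomial Rates

**Theorem 4.2 (Characterization).** *Let $g$ be locally Lipschitz on an open convex set $\Omega$, and fix any error in Table 1. The following are equivalent.*

1. *On every convex body $K\subset\Omega$, $\mathfrak E_n(g)=O(n^{-c})$ for some $c>0$.*
2. *On every convex body $K\subset\Omega$, $\varpi_g(\epsilon)=O(\epsilon^c)$ for some $c>0$.*
3. *For every convex body $K\subset\Omega$ there are $h>0$ and a Hölder continuous function $G$ on the wedge $K+i[0,h]^d$, holomorphic in its interior, with $\operatorname{Re}G=g$ on $K$.*

**Example 4.3 (Nonlinear indices).** Let $I$ be real analytic on $\Omega$ with all $\partial_jI>0$, and let $f$ be Lipschitz. Since $\operatorname{Im}I(x+iy)=\nabla I(x)\cdot y+O(|y|^3)$, the map $I$ sends a thin wedge into the closed upper half-plane. Composing it with the Cauchy integral of a truncation of $f$ verifies condition 3 for $f\circ I$. Hence calls on the geometric average $(x_1\cdots x_d)^{1/d}$ have polynomial rates on convex bodies in $(0,\infty)^d$.

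### 4.3 Piecewise Linear Claims

Call $g$ *piecewise linear* if it is continuous and affine on each cell of a finite hyperplane arrangement.

**Theorem 4.4 (Dichotomy).** *If $g$ is piecewise linear, then either $g$ agrees on $K$ with cash plus finitely many long-only calls, or $\mathfrak E_n(g)\asymp1/\log n$.*

The second case is not confined to kinks in unquoted directions. All three kinks of $\max(0,x_1,x_1+x_2)$ have long-only normals. They end at the origin, however, so the rate is $1/\log n$ whenever $0\in\operatorname{int}K$.

## 5. The Exchange Option

We now compute the leading constant. Bernstein [1] proved that the best uniform approximation of $|y|$ on $[-1,1]$ by polynomials of degree $N$ has error $(\beta+o(1))/N$. He also identified $\beta$ as the uniform distance on $\mathbb R$ from $|y|$ to the entire functions of exponential type at most one. Numerically, $\beta=0.28016\ldots$ [18].

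**Theorem 5.1 (Exact asymptotics).** *Let $K=B_1$ and $g(x)=(x_1-x_2)_+$. In every dimension $d\ge2$,*
$$\lim_{\epsilon\to0}\varpi_g(\epsilon)\log\frac1\epsilon=\sqrt2\,\beta\log(1+\sqrt2),$$
*and for each error in Table 1,*
$$\lim_{n\to\infty}\mathfrak E_n(g)\log n=\frac{\beta\log(1+\sqrt2)}{\sqrt2\,\gamma}=\frac{0.1746\ldots}{\gamma}.$$

Adding a linear function changes the modulus by $O(\epsilon)$, so the same limits hold for $\max(x_1,x_2)$ and $\min(x_1,x_2)$.

The barrier is not caused by singular laws. Let $\mathcal F_\alpha(L)$ be the probability densities supported in $B_1$ with $H^\alpha(\mathbb R^d)$ norm at most $L$.

**Corollary 5.2 (Sobolev classes).** *Fix $\alpha\ge0$ and a sufficiently large $L$. For large $n$, every estimator of the exchange price based on $n$ exact quotes from a randomized sequential design has worst-case risk at least $c(\log n)^{-(\alpha+3/2)}$ over $\mathcal F_\alpha(L)$.*

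By [14, Theorem 7.13], noisy i.i.d. quotes attain this order. They are therefore rate optimal among all long-only experiments.

## 6. Conclusion and Open Problems

The logarithmic barrier belongs to long-only calls themselves. It survives exact prices, optimal and sequential choice of quotes, randomization and unbounded positions. The claims that escape it at a polynomial rate are those with a holomorphic extension to a wedge.

**Polynomial exponents.** The additive term in Theorem 3.1 is harmless at logarithmic rates. It prevents us from finding the best exponent for claims such as those in Example 4.3.

**Other constants.** Theorem 3.1 holds on every convex body, but we evaluate the modulus only on a ball. The constant for a cube is open. So is the constant for exact i.i.d. quotes, which Theorem 5.1 confines to the range between $\gamma=1/2$ and $\gamma=5/2$.

**Unbounded support.** For laws on the whole orthant, the rate should depend on the tails. Our arguments use compactness.

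## Appendix A. Proofs for Section 3

### A.1 Exact Interpolation

The first lemma is a form of the small-set uncertainty argument of [9].

**Lemma A.1 (Moment correction).** *Let $0\le\varrho\le1$, and consider either of two cases:*

- *$P$ is the space of polynomials of degree at most $\ell$ on $[-1,1]$, and $\varrho=1$ off a set of measure $(\ell+1)^{-2}$;*
- *$P$ is the space of trigonometric polynomials of degree at most $\Lambda\ge1$ on $[0,2\pi]$, and $\varrho=1$ off a set of measure $1/\Lambda$.*

*For every $f\in L^2$ there is a unique $p\in P$ with $f-\varrho p\perp P$, and $\|p\|_2\le2\|f\|_2$.*

*Proof.* Expansion in an orthonormal basis gives $\|p\|_\infty^2\le\frac12(\ell+1)^2\|p\|_2^2$ in the first case and $\|p\|_\infty^2\le\frac{2\Lambda+1}{2\pi}\|p\|_2^2$ in the second. Hence $\int\varrho p^2\ge\frac12\|p\|_2^2$ on $P$, which gives both claims. ∎

We use the range and support theorems for the Radon transform [20, Chapter I, §2]. They state the following. Suppose a smooth even function $f$ on $S^{d-1}\times\mathbb R$ vanishes for $|k|\ge1$, and each moment $\int k^if(u,k)\,dk$ is the restriction of a homogeneous polynomial of degree $i$. Then $f=\mathcal R\zeta$ for a smooth $\zeta$ supported in $B_1$.

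The moment condition holds for $Y(u)f(k)$ if $Y$ is a spherical harmonic of degree $\ell$, and $f$ has parity $(-1)^\ell$ and annihilates polynomials of degree at most $\ell$. Indeed, each nonzero moment is then a multiple of $|u|^{i-\ell}Y(u)$ with $i-\ell$ positive and even.

*Proof of Lemma 3.2.* Expand $\Phi=\sum_YY(u)\Phi_Y(k)$ in orthonormal spherical harmonics. For each degree $\ell$ choose an even $\varrho_\ell\in C_c^\infty(-1,1)$ as in Lemma A.1 that vanishes at every $k_i$. This requires removing at most $2n+2$ intervals, each of length $c/(n(\ell+1)^2)$. Mollifying the indicator of the complement of their union gives
$$\|\varrho_\ell\|_{C^s}\le C_s\big(n(\ell+1)^2\big)^s,$$
however the intervals overlap.

For $Y$ of degree $\ell$, let $f_Y=\Phi_Y-\varrho_\ell p_Y$ be the correction from Lemma A.1. By uniqueness it has parity $(-1)^\ell$, and $f_Y(k_i)=\Phi_Y(k_i)$. Thus $Yf_Y=\mathcal R\zeta_Y$ with $\zeta_Y$ supported in $B_1$. The Fourier slice theorem and Markov's polynomial inequality give
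$$\|\zeta_Y\|_{H^r}\le C\|f_Y\|_{C^{r+d}}\le Cn^{r+d}(\ell+1)^{2(r+d)+1}\|\Phi_Y\|_{C^{r+d}}.$$
There are $O((\ell+1)^{d-2})$ harmonics of degree $\ell$. Integration by parts with the spherical Laplacian bounds $\|\Phi_Y\|_{C^{r+d}}$ by $C(\ell+1)^{-M}\|\Phi\|_{C^N}$, for any $M$ and $N=N(M)$. So $\zeta=\sum_Y\zeta_Y$ converges in $H^r$, hence uniformly, and has the stated properties. ∎

### A.2 A Smoothing Map

Let $\delta>0$ be small and $K_\delta=\{x:B(x,\delta)\subseteq K\}$. Fix $x_0\in\operatorname{int}K$. Let $(w,\tau)/\delta$ have a fixed smooth density supported in $[2,3]^{d+1}$, and define the random affine map
$$Tx=(1-\lambda)x_0+\lambda\big(x+(w\cdot x+\tau)\mathbf 1\big),\qquad\lambda=1-C_1\delta.$$
For large $C_1$, we have $TK\subseteq K_\delta$ and $|Tx-x|\le C\delta$ on $K$. With $k'=(k-(1-\lambda)v\cdot x_0)/\lambda$,
$$(v\cdot Tx-k)_+=\lambda\big((v+(v\cdot\mathbf 1)w)\cdot x+(v\cdot\mathbf 1)\tau-k'\big)_+.\tag{A.1}$$
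We extend $C_\eta(v,k)$ to all $(v,k)\in\mathbb R^{d+1}$ and put $\Pi=\{v:v\cdot\mathbf 1=1\}$. Every long-only call is a positive multiple of one with $v\in\Pi\cap\mathbb R^d_+$. Let $\chi$ be a cutoff on $\Pi$ that equals one on this simplex, is supported where $\min_jv_j>-2\delta$, and satisfies $\|\chi\|_{C^s}\le C_s\delta^{-s}$.

**Lemma A.2 (Regularization).** *Let $\mu,\nu\in\mathcal P(K)$ satisfy $\sup_{\mathcal Z_E}|C_\mu-C_\nu|\le\epsilon\le\delta^2$. There are $\mu',\nu'\in\mathcal P(K_\delta)$ with equal means, within $C\delta$ of $\mu,\nu$ in $W_1$, such that $\Phi=\chi\cdot(C_{\mu'}-C_{\nu'})$ satisfies*
$$\|\Phi\|_{C^s(\Pi\times\mathbb R)}\le C_s\epsilon\delta^{-s}\qquad(s\ge0).$$
*Moreover, $\Phi$ is supported on hyperplanes that meet $K_\delta$.*

*Proof.* The difference $C_\mu-C_\nu$ is constant in $k$ on each side of the strike range. So it is at most $\epsilon|v|$ in absolute value for all $v\in\mathbb R^d_+$ and $k\in\mathbb R$. Replace each law by the law of $TX$, with $X$ independent of $T$. For $v\in\operatorname{supp}\chi$ we have $v+w\in\mathbb R^d_+$. By (A.1), the new difference is a mollification of the old one at scale $\delta$, which gives the derivative bounds.

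Single-asset calls with strike $-R$ show that the new means differ by $O(\epsilon)$. Mix each law, with weight $\delta$, with a fixed smooth density supported near $x_0$. Translate one copy by $O(\epsilon/\delta)$ to equalize the means. This changes the quote difference by $O(\epsilon)$ in every $C^s$ norm. Finally, a call whose hyperplane misses the convex set $K_\delta$ is affine there, so it has the same price under both laws. ∎

In the rest of this appendix, $\kappa$ is small and $\delta=n^{-\kappa'}$, where $\kappa'/\kappa$ is a small constant depending only on $d$. The letter $A$ denotes exponents that depend only on $d$ and may change between occurrences. A quantity is *negligible* if it is $O(\delta^M)$ for every $M$. Multiplication by a fixed power of $n$ preserves negligibility. We take $n$ large and $g(x_0)=0$.

### A.3 Upper Bounds

Put $\epsilon=n^{-\gamma+\kappa}$. By (2.1) there is a portfolio $F$ of size at most $C/\epsilon$ with $\|g-F\|_{C(K)}\le\frac12\varpi_g(\epsilon)+\delta$. After changing the cash position, we may assume that all its hyperplanes meet $K$. Then $\overline F(x)=\mathbb EF(Tx)$ satisfies
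$$\|g-\overline F\|_{C(K)}\le\tfrac12\varpi_g(\epsilon)+C\delta.$$
It suffices to hedge or price $\overline F$ with error $\delta^{-A}\epsilon^{-1}n^{-\gamma}=\delta^{-A}n^{-\kappa}\le\delta$.

*Noisy quotes.* In (A.1), the random weight and strike have a joint density bounded by $C\delta^{-d-1}$. The weight is long-only, and the normalized strike lies in $[-R,R]$. Hence $\overline F=c+\int\phi_z\,\omega(z)\,Q(dz)$, where $Q$ is uniform on $\mathcal Z_E$ and $|\omega|\le C\delta^{-d-1}/\epsilon$. With i.i.d. locations $Z_i\sim Q$ and observations $Y_i$, the estimator $c+n^{-1}\sum_i\omega(Z_i)Y_i$ has the required error.

*Reduction to few baskets.* Averaging first over $\tau$ writes $\overline F-c$ as a signed mixture, of total weight $C/\epsilon$, of functions $\Psi(u\cdot x)$ with $u\in E$ and $\|\Psi\|_{C^s[-R,R]}\le C_s\delta^{-s}$. By Jackson's theorem, each $\Psi$ is within a negligible error of a polynomial of degree $\lceil\delta^{-2}\rceil$. Apply Carathéodory's theorem in the space of $d$-variate polynomials of this degree, and then return to the original profiles. Up to a negligible error,
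$$\overline F=c+\sum_{j\le J}a_j\Psi_j(u_j\cdot x),\qquad J\le C\delta^{-2d},\qquad\sum_j|a_j|\le C/\epsilon.$$
Allocate $n'=\lfloor n/J\rfloor$ calls to each basket.

*Hedging and deterministic quotes.* Linear interpolation of $\Psi_j$ on a uniform grid uses $n'$ calls and has error $C\delta^{-2}n'^{-2}$. This bounds $\mathfrak H_n$, and hence $\mathfrak R_n^{\rm det}$.

*Randomized quotes.* The function $k\mapsto C_\mu(u_j,k)$ is convex. Starting from $[-R,R]$, bisect an interval whenever the value at its midpoint lies more than $a$ below the chord. A bisected interval of length $h$ carries projected mass at least $4a/h$ in its interior. So at most $\min(2R/h,h/(4a))$ intervals of that length are bisected.

The procedure therefore uses $O(a^{-1/2})$ quotes, and its final interpolant has uniform error at most $2a$. Take $a=Cn'^{-2}$, so that half of the budget suffices. In the price of (2.2), integrate the interpolant exactly and estimate the remainder from $\lfloor n'/2\rfloor$ uniform random strikes. The expected error is at most $C\delta^{-2}n'^{-5/2}$. ∎

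### A.4 Masking a Small Quote Difference

Fix $r=2d+4$, and let $H^r_K$ be the functions in $H^r(\mathbb R^d)$ supported in $K$.

**Lemma A.3 (Masking).** *Let $\mu',\nu'$ be as in Lemma A.2. There are at most $\delta^{-A}$ spaces $P_\iota$ of real trigonometric polynomials of degree at most $n\delta^{-A}$, linear maps $\eta_\iota$ from $P_\iota$ to smooth functions of integral zero supported in $K$, and a function $V\ge0$ on $K$, such that*
$$\Big|\sum_\iota\eta_\iota[p_\iota]\Big|\le V\max_\iota\|p_\iota\|_\infty,\qquad\int V\le\epsilon n^2\delta^{-A}.$$
*These objects have the following property. For every $z_1,\dots,z_n\in\mathcal Z_E$ there are $p_\iota\in P_\iota$ with $\|p_\iota\|_\infty\le\delta^{-A}$ and $\zeta\in H^r_K$ with $\|\zeta\|_{H^r}\le n^{-2}$ such that*
$$\Xi=\sum_\iota\eta_\iota[p_\iota]+\Delta\zeta\quad\text{satisfies}\quad C_\Xi(z_i)=C_{\mu'}(z_i)-C_{\nu'}(z_i)\quad(i\le n).\tag{A.2}$$

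*Proof.* *Localization.* Use a smooth partition of unity to write $\Phi=\sum_j\Phi_j$. There are $O(\delta^{-d})$ pieces, each supported in a set of diameter $c\delta$ and satisfying the bounds of Lemma A.2. For each piece choose $x_j\in K_\delta$ on one of its hyperplanes, and introduce the coordinates
$$x=x_j+t+s\mathbf 1,\qquad v=\mathbf 1/d-a,\qquad b=k-v\cdot x_j,\qquad t,a\perp\mathbf 1.$$
Then $v\cdot x-k=s-a\cdot t-b$. For small $c$, we have $|b|\le\delta/(20\sqrt d)$ on the support of $\Phi_j$. For smooth compactly supported $Z$, the density $d^{-1/2}\partial_s^2Z$ has quotes
$$\mathcal SZ(a,b)=\int Z(t,a\cdot t+b)\,dt.$$

*The maps $\eta_\iota$.* Let $\Lambda=\lceil\delta^{-4}\rceil$ and $\iota=(j,L)$, where $L$ is dyadic and $\Lambda/2\le L\le n\Lambda^2$. Let $P_\iota$ consist of the real trigonometric polynomials with frequencies of absolute value in $[L/2,2L]$. Fix an even $\varphi\in C_c^\infty(\mathbb R\setminus\{0\})$ equal to one for $1/4\le|\xi|\le4$. For $p\in P_\iota$, let $\widetilde\Phi(a,\xi)$ be the Fourier transform in $b$ of $\Phi_j(a,b)p(b)$, and set
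$$Z(t,s)=(2\pi)^{-d}\iint|\xi|^{d-1}\varphi(\xi/L)\,\widetilde\Phi(a,\xi)\,e^{i\xi(s-a\cdot t)}\,da\,d\xi.\tag{A.3}$$
This is a Schwartz function, and Fourier inversion gives $\mathcal SZ=\varphi(D_b/L)(\Phi_jp)$. The transform of $\Phi_j$ decays rapidly beyond frequency $1/\delta$, while $\delta L\ge\delta^{-3}/2$. So for $\|p\|_\infty\le1$, the difference $\mathcal SZ-\Phi_jp$ is negligible with all derivatives.

We can also write $Z=\int(h_L*_b(\Phi_jp))(a,s-a\cdot t)\,da$, where $h_L=L^dh(L\,\cdot)$ for a fixed Schwartz function $h$. Hence
$$|\partial_s^iZ|\le C_i\,\epsilon L^{d-1+i}\|p\|_\infty.\tag{A.4}$$

Consider the tube
$$U_\iota=\{|t|\le\delta^{-2}/L,\ |s|\le\delta/(4\sqrt d)\}\subset B(x_j,\delta/2).$$
If $|t|\ge\delta^{-2}/(2L)$, each integration by parts in $a$ in (A.3) gains the factor $C/(\delta L|t|)\le C\delta$. If $|t|$ is smaller and $|s|\ge\delta/(8\sqrt d)$, then $|s-a\cdot t-b|\ge|s|/2$ on the support of $\Phi_j$. In that case the decay of $h$ gains any power of $1/(L|s|)$. The same estimates apply to all derivatives of $Z$.

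Let $\chi_\iota$ be a cutoff adapted to $U_\iota$ and equal to one on $\frac12U_\iota$, and define
$$\eta_\iota[p]=d^{-1/2}\partial_s^2(\chi_\iota Z).$$
By the preceding estimates, $C_{\eta_\iota[p]}-\Phi_jp$ is negligible with all derivatives, for bounded $a$ and $\|p\|_\infty\le1$. By (A.4) we may take $V=C\epsilon\sum_\iota L^{d+1}\mathbf 1_{U_\iota}$. Since $|U_\iota|\le C(\delta^{-2}/L)^{d-1}$, we obtain $\int V\le\epsilon n^2\delta^{-A}$. None of this depends on the design.

*Adapting to the design.* Fix $j$, and let $b_1,\dots,b_n$ be the $b$-coordinates of the given quotes. Choose a periodic $\varrho$ as in Lemma A.1 that vanishes at every $b_i$, with $\|\varrho\|_{C^i}\le C_i(n\Lambda)^i$. Apply that lemma to $f=1$ and put $\theta_j=1-\varrho p$. Then $\theta_j=1$ at the quotes, $\theta_j$ has no frequencies in $[-\Lambda,\Lambda]$, and
$$\|\theta_j\|_{C^i}\le C_i\Lambda(n\Lambda)^i.$$
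Let $p_{j,L}$ be the smooth dyadic frequency pieces of $\theta_j$. They are bounded by $C\Lambda$, and the sum of those with $L>n\Lambda^2$ is negligible with all derivatives.

*Exact correction.* The function
$$e_j=\chi\cdot\Big(\Phi_j\theta_j-\sum_LC_{\eta_{j,L}[p_{j,L}]}\Big)$$
is negligible with all derivatives. It is supported on hyperplanes meeting $B(x_j,\delta/2)$. Transfer it by homogeneity to unit directions with $u\cdot\mathbf 1>0$, and extend it evenly. Lemma 3.2, rescaled to $B(x_j,\delta)$, gives $\zeta_j\in H^r_K$ of negligible norm with $C_{\Delta\zeta_j}=e_j$ at all $n$ quotes. At these quotes $\chi=\theta_j=1$. Summing over $j$ proves (A.2) with $\zeta=\sum_j\zeta_j$. ∎

### A.5 Lower Bounds

**Lemma A.4 (Sequential Gaussian observations).** *Let $X$ be an isonormal Gaussian process on a separable Hilbert space $\mathcal H$, and let $z\mapsto\ell_z\in\mathcal H$ be continuous. Under hypothesis $j\in\{0,1\}$, a query at $z$ returns $c_j(z)+X(\ell_z)$, with $c_j$ continuous. Suppose that for every $z_1,\dots,z_n$ there is $h$ with $\|h\|\le\delta$ and $\langle h,\ell_{z_i}\rangle=c_0(z_i)-c_1(z_i)$ for all $i$. Then, for every randomized sequential design, the two laws of the $n$ answers are within $\delta/2$ in total variation.*

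*Proof.* Condition on the seed and subtract $c_1(z_i)$ from each answer. Apply the Gram–Schmidt procedure to $\ell_{z_1},\ell_{z_2},\dots$, and perform the same operations on the answers. If $\ell_{z_i}$ lies in the span of its predecessors, the existence of $h$ shows that its answer is the same function of the past under both hypotheses.

Otherwise, let $e_i$ be the new unit vector. Given the past, the transformed answer is normal with variance one. Its mean is zero under hypothesis 1 and $\langle h,e_i\rangle$ under hypothesis 0, and this last number depends only on $z_1,\dots,z_i$. By the chain rule and Bessel's inequality, the relative entropy is $\frac12\mathbb E\sum_i\langle h,e_i\rangle^2\le\delta^2/2$. Pinsker's inequality completes the proof. ∎

*Proof of the lower bounds in Theorem 3.1.* Put $\epsilon=n^{-\gamma-\kappa}$, and let $\mu,\nu$ attain $\varpi_g(\epsilon)$. We use the two-point inequality
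$$\mathbb E_0|\widehat p-p_0|+\mathbb E_1|\widehat p-p_1|\ge|p_0-p_1|\,(1-\mathrm{TV}).\tag{A.5}$$

*Noisy quotes.* For any sequential design, the relative entropy between the data under $\mu$ and $\nu$ is at most $n\epsilon^2/(2\varsigma^2)=O(n^{-2\kappa})$. Apply (A.5).

*Deterministic quotes and hedges.* Apply Lemmas A.2 and A.3, and put $V_1=\delta^{-A}V+n^{-1/2}\mathbf 1_K$. Every $\Xi$ in (A.2) satisfies $|\Xi|\le V_1$. Since $\epsilon n^2=n^{-\kappa}$, we have $\int V_1\le\delta$. Let $\pi$ be the probability law with density proportional to $V_1$.

Run the design on $\mu_0=(1-\delta)\mu'+\delta\pi$, and let $\Xi$ correspond to the resulting locations. Then
$$\mu_1=(1-\delta)(\nu'+\Xi)+\delta\pi$$
is a probability law with the same quotes at those locations. By induction, the design makes the same queries and returns the same estimate under both laws. Their prices differ by at least $\varpi_g(\epsilon)-C\delta$. Hence
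$$\mathfrak H_n\ge\mathfrak R_n^{\rm det}\ge\tfrac12\varpi_g(\epsilon)-C\delta.$$

*Randomized quotes.* Give $\mathcal H=\bigoplus_\iota P_\iota\oplus H^r_K$ the squared norm $\sigma^{-2}\sum_\iota\|p_\iota\|_2^2+n^2\|\zeta\|_{H^r}^2$. Choose $\sigma=\delta^{-A}$ so large that every vector supplied by Lemma A.3 has norm at most $\delta$. Now let $\Xi=\sum_\iota\eta_\iota[p_\iota]+\Delta\zeta$ be random, with independent standard normal coordinates in an orthonormal basis of $\mathcal H$.

Each value of $p_\iota$ has variance at most $\sigma^2n\delta^{-A}$. A union bound over a grid therefore gives $\max_\iota\|p_\iota\|_\infty\le n^{1/2}\delta^{-A}$, for a larger $A$, with probability $1-O(1/n)$. The embedding $H^r_K\to H^{d+3}$ is Hilbert–Schmidt and $H^{d+3}\subset C^2$. So the series for $\zeta$ converges in $C^2$, and $\mathbb E\|\Delta\zeta\|_\infty^2\le Cn^{-2}$. With probability $1-O(1/n)$, it follows that
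$$|\Xi|\le V_2:=n^{1/2}\delta^{-A}V+n^{-1/2}\mathbf 1_K.$$
Here $\int V_2\le\delta$, because $\epsilon n^{5/2}=n^{-\kappa}$.

Let $\pi$ be the probability law with density proportional to $V_2$, and consider the random measures
$$(1-\delta)(\mu'+\Xi)+\delta\pi\qquad\text{and}\qquad(1-\delta)(\nu'+\Xi)+\delta\pi.$$
When $|\Xi|\le V_2$, they are probability laws whose prices lie within $C\delta$ of those of $\mu$ and $\nu$. Extend the design arbitrarily to infeasible answers, and clip the estimate to the range of $g$. The exceptional event then contributes $O(1/n)$ to the average risk. By (A.2) and Lemma A.4, the two data laws are within $\delta/2$ in total variation. Inequality (A.5) gives $\mathfrak R_n^{\rm ran}\ge\frac12\varpi_g(\epsilon)-C\delta$. ∎

## Appendix B. Proofs for Section 4

*Proof of Theorem 4.1.* By Theorem 3.1 it suffices to show, for large $N$, that
$$\tfrac12\varpi_g(e^{-CN})\le\mathfrak D_N(g;K)+Ce^{-N},\qquad\mathfrak D_{CN}(g;K')\le\tfrac12\varpi_g(e^{-N})+Ce^{-N}.\tag{B.1}$$

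For the first inequality, let $f$ be admissible for $\mathfrak D_N$ and put $t=e^{-N}$. Let $\rho$ be a smooth probability density supported in $K$. Let $\omega$ be a real Schwartz function with $\omega(0)=1$ and spectrum in $B_1$. Set
$$f_1(x)=\omega(tx/N)\int f((1-t)x+ty)\rho(y)\,dy.$$
Then $\|g-f_1\|_{C(K)}\le\|g-f\|_{C(K)}+Ct$, and $f_1$ has spectrum in $\Gamma_{N+1}$. Each Schwartz seminorm of $f_1$ is at most $e^{CN}$, so $\int(1+|\xi|^2)|\widehat f_1|\le e^{CN}$.

Put $w=\exp(i\mathbf 1\cdot x/(4\sqrt dR))$ and $k=\lceil4\sqrt dR(N+1)\rceil$. For $\xi\in\Gamma_{N+1}$, either $e^{i\xi\cdot x}$ or its conjugate equals $w^{-k}e^{i\xi'\cdot x}$ with $\xi'\in\mathbb R_+^d$. On $K$ we have $|w-1|\le1/4$. Cauchy's estimate on $|w-1|=1/2$ shows that the Taylor polynomial of $w^{-k}$ at $1$ of degree $M$ has error at most $2^{k-M}$ on $K$. Its coefficients in powers of $w$ have absolute sum at most $2^k4^{M+1}$.

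Take $M$ to be a large multiple of $N$ and substitute this polynomial for $w^{-k}$. Nonnegative powers of $w$ keep frequencies in $\mathbb R^d_+$. Taking real parts and using (2.2), we obtain a portfolio of size $e^{CN}$ within $e^{-N}$ of $f_1$ on $K$. Now apply (2.1).

For the second inequality, (2.1) gives a portfolio $F$ of size $Ce^N$ with $\|g-F\|_{C(K)}\le\frac12\varpi_g(e^{-N})+e^{-N}$. Cap each call at $2R$, which does not change it on $K$. Then $F$ has spectrum in $\Gamma_0$, and it is bounded by $Ce^N$ on $\mathbb R^d$ and by $C$ on $K$.

Choose $\sigma>0$ with $K'+B_{2\sigma}\subseteq K$. Let $\chi$ be the convolution of $\mathbf 1_{K'+B_\sigma}$ with the probability density proportional to $\prod_j(\sin x_j/x_j)^{2M}$. Then $\chi$ has spectrum in $[-2M,2M]^d$, and it is within $Ce^{-cM}$ of one on $K'$ and of zero off $K$. For $M$ a large multiple of $N$, the function $F\chi$ is bounded by $C$, has spectrum in $\Gamma_{2M}$, and is within $Ce^{-N}$ of $F$ on $K'$. This proves (B.1).

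Finally, convolving a bounded Lipschitz extension of $g$ with a kernel of bandwidth $N$ gives $\mathfrak D_N(g;K)\le C/N$. ∎

*Proof of Theorem 4.2.* Conditions 1 and 2 are equivalent by Theorem 3.1 and monotonicity of $\varpi_g$. Given $K$, write $K_a=K+B_{a\sigma}$ in this proof, with $\sigma$ so small that $K_2\subset\Omega$.

*Condition 2 implies condition 3.* Apply (2.1) along a geometric sequence of tolerances and take differences. This gives $g=\sum_{j\ge1}D_j$ on $K_2$, where $D_j$ is a portfolio of size at most $Ce^{A_1j}$ and $\|D_j\|_{C(K_2)}\le Ce^{-j}$. With $N=A_2j$, define
$$G_j(x)=D_j(x)+\frac i\pi\,\mathrm{p.v.}\!\int D_j(x-s\mathbf 1)\frac{e^{-Ns^2}}s\,ds.$$
This operation fixes constants. It sends $\phi_{(u,k)}$ to the boundary value at $\zeta=u\cdot x$ of
$$\frac i\pi\int(y-k)_+\frac{\exp(-N(\zeta-y)^2/(u\cdot\mathbf 1)^2)}{\zeta-y}\,dy,\qquad\operatorname{Im}\zeta>0.$$
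Here $1\le u\cdot\mathbf 1\le\sqrt d$. By the Plemelj–Privalov theorem, this function has $C^{1/2}$ norm at most $Ce^{CN}$ on bounded parts of the closed upper half-plane. Since $u\in\mathbb R^d_+$, the function $G_j$ extends to $\mathbb R^d+i\mathbb R^d_+$. The extension is holomorphic in the interior and has $C^{1/2}$ norm at most $Ce^{A_3j}$ on a fixed bounded part.

For $x\in K_1$, split the principal value at $|s|=e^{-(A_1+1)j}$ and $|s|=\sigma/\sqrt d$. The inner part is $O(e^{-j})$ by the Lipschitz bound on $D_j$. The middle part is $O(je^{-j})$, since its arguments lie in $K_2$. The outer part is $O(e^{-j})$ if $A_2$ is large. Thus $|G_j|\le Cje^{-j}$ on $K_1$.

For $x\in K$ and $u\in E$, apply the two-constants theorem to $\zeta\mapsto G_j(x+\zeta u)$ on the upper half-disc of radius $\sigma$. The semicircle has harmonic measure $O(y)$ at $iy$. Hence $|G_j|\le Ce^{-j/2}$ on $K+i[0,h]^d$, for some $h>0$ independent of $j$. The sum $G=\sum_jG_j$ is holomorphic in the interior, with $\operatorname{Re}G=g$ on $K$. It is Hölder continuous because
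$$|G(z)-G(z')|\le C\sum_j\min\big(e^{-j/2},\,e^{A_3j}|z-z'|^{1/2}\big).$$

*Condition 3 implies condition 1.* Take $G$ on $K_2+i[0,h]^d$, with $h\le\sigma/2$. The entire function
$$\chi(z)=(N/\pi)^{d/2}\int_{K_1}e^{-N\sum_j(z_j-p_j)^2}dp$$
satisfies $|\chi(x+iy)|\le e^{N|y|^2}\chi(x)$. It is at most $Ce^{-N\sigma^2/2}$ on $\partial K_2$ and within $Ce^{-cN}$ of one on $K_{1/2}$.

Let $f=G\chi\mathbf 1_{K_2}$. On each chord of $K_2$ parallel to the $j$th axis, shift the contour in the Fourier integral to height $h$. For $\xi_j\le0$ this gives
$$|\widehat f(\xi)|\le Ce^{-N\sigma^2/4}+Ce^{Nh^2+h\xi_j}.$$
So $|\widehat f(\xi)|\le Ce^{-c_1N}$ whenever $\min_j\xi_j\le-A_4N$, for suitable constants $c_1,A_4>0$.

Convolve $f$ with a Schwartz approximate identity of bandwidth $e^{c_1N/(2d)}$. The result is bounded, and by Hölder continuity it is exponentially close to $G$ on $K$. Deleting the frequencies with $\min_j\xi_j\le-A_4N$ changes it by at most $Ce^{-c_1N/2}$. Its real part then has spectrum in $\Gamma_{A_4N}$. Thus $\mathfrak D_N(g;K)\le Ce^{-cN}$, and Theorem 4.1, applied to a multiple of $g$, gives condition 1. ∎

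*Proof of Theorem 4.4.* The upper bound is in Theorem 4.1. Near each $x_0\in\operatorname{int}K$ we have $g(x_0+x)=g(x_0)+h(x)$, where the germ $h$ is positively homogeneous of degree one.

Suppose some germ has spectrum not contained in $\Gamma_0$. Then there is a Schwartz function $\psi$ with $\int h\psi\ne0$ and compact spectrum disjoint from $\Gamma_0$. After a dilation, its spectrum misses $\Gamma_1$. The function $\psi_N=N^d\psi(N(\cdot-x_0))$ annihilates constants and every $f$ admissible for $\mathfrak D_N$. For a small ball $K'$ about $x_0$, rapid decay and $\|f\|_\infty\le N$ give
$$\int_{K'}(g-f)\psi_N=N^{-1}\int h\psi+O(N^{-2}).$$
Hence $\mathfrak D_N(g;K')\ge c/N$, and Theorem 4.1 gives the lower bound.

Suppose instead that every germ has spectrum in $\Gamma_0$. The measure $\Delta g$ has a constant density on each facet of the arrangement. At a relative interior point of a face of codimension two, the germ depends only on the projection to a plane $W$. In that plane, the Fourier transform of its Laplacian equals, off finitely many lines,
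$$\sum_l\frac{c_l^+-c_l^-}{i\,v_l\cdot\xi},$$
where $c_l^\pm$ are the densities on the opposite rays $\pm\mathbb R_+v_l$.

The set $W\setminus\{0\}$ is connected and symmetric, so it is not contained in $\Gamma_0$. The rational function therefore vanishes on an open set, which forces $c_l^+=c_l^-$ for all $l$. It follows that the density is constant on $H\cap\operatorname{int}K$ for each hyperplane $H$ of the arrangement. So $g$ is an affine function plus $\sum_Hc_H(u_H\cdot x-k_H)_+$ on $K$.

If $c_H\ne0$, the germ at a generic point of $H$ has spectrum $\mathbb Ru_H$, so $u_H\in\pm E$. The identities $y_+=(-y)_++y$ and $x_j=(x_j+R)_+-R$ now express $g$ through finitely many long-only calls. ∎

## Appendix C. Proofs for Section 5

*Proof of Theorem 5.1.* The second limit follows from the first and Theorem 3.1. Use the coordinates $y=(x_1-x_2)/\sqrt2$ and $s=(x_1+x_2)/\sqrt2$. In this plane, the long-only unit vectors are those with $u_s>0$ and $|u_y|\le1/\sqrt2$. Let $T_N$ be the Chebyshev polynomial, with $N$ even. Since $g=\sqrt2\,y_+$, we must show that
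$$\varpi_{y_+}(\epsilon)\sim\frac{\beta\log(1+\sqrt2)}{\log(1/\epsilon)}.$$

*Upper bound.* Let $\eta=\mu-\nu$ have quotes at most $\epsilon$. Let $p$ be the best approximation of $|y|$ of degree $N$, which is even. For $u$ in the plane, put $q(u)=\int p(u\cdot x)\,d\eta$. Markov's inequality and (2.2) on $[-1,1]$ give $|q|\le CN^4\epsilon$ on the long-only arc.

The polynomial $q(u_y,u_s)+q(-u_y,u_s)$ is even in each variable. On the unit circle it is therefore a polynomial in $u_y$ of degree at most $N$. Chebyshev's extremal inequality gives $|q(1,0)|\le CN^4\epsilon\,T_N(\sqrt2)$. Since $y_+=(y+|y|)/2$ and $\|\eta\|\le2$,
$$\varpi_{y_+}(\epsilon)\le\frac{\beta+o(1)}N+CN^4(1+\sqrt2)^N\epsilon.$$
Take $N\sim(1-a)\log(1/\epsilon)/\log(1+\sqrt2)$ and let $a\downarrow0$.

*An extremal profile.* Consider the functional $\psi\mapsto\int|y|\psi$ on the functions with $\widehat\psi\in C_c^\infty(\{|\xi|>1\})$, with the $L^1$ norm. By the Hahn–Banach theorem it is represented by a bounded function $e$ of the same norm. Then $|y|-e$ has spectrum in $[-1,1]$, so it is entire of type at most one. The norm is therefore at least $\beta$. Given $a>0$, we can choose a real even $\psi$ in this class with $\|\psi\|_1=1$ and $\int|y|\psi\ge\beta-a$.

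Let $\chi$ be an even cutoff equal to one near zero, supported where $(1-k^2)^{-1/2}<\min\{|\xi|:\xi\in\operatorname{supp}\widehat\psi\}$. For $l\le N$ and $\xi\in\operatorname{supp}\widehat\psi$, the phases $N\xi k\pm l\arccos k$ have derivative at least $cN$ in absolute value on $\operatorname{supp}\chi$. Integration by parts gives
$$\int T_l(k)\chi(k)N\psi(Nk)\,dk=O(N^{-M})\quad\text{for every }M,$$
uniformly in $l\le N$. Apply Lemma A.1 to the orthogonal projection of $\chi N\psi(N\cdot)$ onto the polynomials of degree at most $N$, and subtract the resulting correction. We obtain an even $\psi_N\in C_c^\infty(-1,1)$ that annihilates these polynomials. The difference $\psi_N-N\psi(N\cdot)$ is $O(N^{-M})$ in every Schwartz seminorm.

*A planar perturbation.* Take the Dolph–Chebyshev window [7]
$$q_N(u)=T_N(\sqrt2\,u_y)/T_N(\sqrt2).$$
It is a sum of even circular harmonics of degree at most $N$, and $|q_N|\le1$. By the range theorem, $q_N(u)\psi_N(k)=\mathcal R\eta_N$ for a smooth $\eta_N$ supported in the unit disc. The function $\eta_N$ has zero mass, its $y$-marginal is $\psi_N$, and its long-only quotes are at most $C(1+\sqrt2)^{-N}$ at every strike. It remains to control its total variation.

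Define $\eta_N^0$ by $\widehat{\eta_N^0}(\xi)=q_N(\xi/|\xi|)\widehat\psi(|\xi|/N)$. The slice theorem gives $\|\eta_N-\eta_N^0\|_2\to0$. If $\vartheta\in[-\pi/2,\pi/2]$ is the angle from the $y$-axis, then
$$|\partial_\vartheta^iq_N|\le C_iN^{i/2}e^{-cN\vartheta^2}.\tag{C.1}$$
To see this, use $|T_N(w)|\le|w+\sqrt{w^2-1}|^N$, with the branch of larger modulus, at $w=\sqrt2\cos\vartheta$. Near $\vartheta=0$, the function $\log(w+\sqrt{w^2-1})$ is even and analytic with negative second derivative. At all other $\vartheta$ in the interval, its real part is smaller than $\log(1+\sqrt2)$. Cauchy's estimate on discs of radius $N^{-1/2}$ gives (C.1).

By (C.1), the functions $(\xi_y,\xi_s)\mapsto\widehat{\eta_N^0}(N\xi_y,\sqrt N\xi_s)$ are bounded in the Schwartz space. Therefore
$$\eta_N^0(y,s)=N^{3/2}Z_N(Ny,\sqrt Ns),\qquad\int Z_N(y,s)\,ds=\psi(y),$$
with $Z_N$ bounded in the Schwartz space. The $L^1$ norm of $\eta_N^0$ outside the disc tends to zero, so $\|\eta_N-\eta_N^0\|_1\to0$.

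Convolve $\eta_N$ in $s$ with a smooth probability density $\rho$ supported in $[-a,a]$. The result differs from $N\psi(Ny)\rho(s)$ by $o(1)+CN^{-1/2}\|\rho'\|_1$ in $L^1$, so its total variation tends to one. Convolution preserves the $y$-marginal and the bound on the quotes.

*Lower bound.* Shrink this measure by the factor $1+a$ and place it in the plane $x_3=\dots=x_d=0$. Every long-only call restricts there to a constant or to a multiple, at most one, of a planar long-only call. Normalizing the positive and negative parts gives two laws in $\mathcal P(B_1)$. Their quotes differ by at most $C(1+\sqrt2)^{-N}$, and their prices of $y_+$ differ by at least
$$\frac{\beta-a-o(1)}{(1+a)N}.$$
Choose the least even $N$ with $C(1+\sqrt2)^{-N}\le\epsilon$, and let $a\downarrow0$. ∎

*Proof of Corollary 5.2.* By [14, Theorem 7.8], for each small $\epsilon$ there are two densities supported in $B_{1/4}$ with the following properties. Their $H^\alpha$ norms are bounded independently of $\epsilon$, their long-only quotes differ by at most $\epsilon$, and their exchange prices differ by at least $c(\log(1/\epsilon))^{-(\alpha+3/2)}$.

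Take $\epsilon=n^{-M}$ and apply Lemma A.2 on $B_{1/2}$ with $\delta=1/n$. Its construction increases the $H^\alpha$ norms by a bounded factor and changes the prices by $O(1/n)$. Fix an integer $r\ge\alpha+2d+4$ and take $M$ large. Transfer $\Phi$ to unit directions and extend it evenly. For any $n$ quotes, Lemma 3.2 on $B_{1/2}$ then gives $\zeta$ with $\|\zeta\|_{H^r}\le n^{-2}$ and $C_{\Delta\zeta}=C_{\mu'}-C_{\nu'}$ at those quotes.

Let $\Xi=n^{-1}\sum_j\xi_j\Delta e_j$, where $(e_j)$ is an orthonormal basis of $H^r_{B_{1/2}}$ and the $\xi_j$ are independent standard normal variables. Then $\mathbb E(\|\Xi\|_\infty+\|\Xi\|_{H^\alpha})^2\le Cn^{-2}$. Fix a smooth probability density $\pi$ supported in $B_1$ and positive on $B_{1/2}$. With probability $1-O(1/n)$, both $\frac12(\mu'+\Xi+\pi)$ and $\frac12(\nu'+\Xi+\pi)$ lie in $\mathcal F_\alpha(L)$, and $\Xi$ changes their prices by $O(n^{-1/2})$. Lemma A.4 applies with $\delta=1/n$, and (A.5) gives the claim. ∎
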